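\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Step}[1]{\smallskip\noindent{\it Step #1.}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\cb}{cbe}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{A Sharp Cheeger Inequality for Quotients of Constant Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First and Kaufman showed that dividing a constant sheaf on a good expander graph by a family of subgroups leaves a coboundary expansion of about $\frac25$ or more. On a graph with $n$ vertices, they need the subgroups to be linearly disjoint along all cycles of length up to $\frac23n$. They asked whether $\frac25$ can be raised to $1$, and whether $o(n)$-wise disjointness is enough. We answer both questions. If every $4k+1$ of the subgroups are linearly disjoint, then the quotient has coboundary expansion at least $1-\lambda_2-tn^{1/k}$, where $t$ is the largest ratio between the weight of an edge and that of one of its vertices. If all of them are linearly disjoint, the bound is $1-\lambda_2-t$, and this is attained. Thus $O(\log n)$-wise disjointness suffices, and we show that this order is necessary.

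On spherical buildings of a fixed type, $O(1)$-wise disjointness suffices, and we find the exact threshold for types $A_2$, $C_2$ and $G_2$. We also extend the theorem of First and Kaufman to all dimensions, for thick complexes on which constant sheaves expand.
\end{abstract}

\section{Introduction}

\subsubsection*{Cheeger Inequalities with Coefficients}

Let $(X,w)$ be a weighted graph on $n$ vertices. Write $\lambda_2$ for the second largest eigenvalue of its normalized adjacency operator, and $\lambda$ for the largest absolute value of a nontrivial eigenvalue. A sheaf $\calF$ on $X$ lets every edge test whether the values given to its two vertices are compatible. The \emph{coboundary expansion} $\cb_0(X,w,\calF)$ is the least ratio between the weight of the edges rejecting an assignment and the distance of that assignment from the trivially compatible ones. For the constant sheaf $\F_2$, this is the Cheeger constant $h(X,w)$.

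First and Kaufman \cite{FK} proved that $\cb_0(X,w,R_X)\ge1-\lambda_2$ for every constant sheaf $R_X$, and that nothing of the kind holds for arbitrary sheaves. Non-constant sheaves that do expand are of interest because they serve as local ingredients in constructions of cosystolic expanders and locally testable codes \cite{FKcodes,FKposets}.

\subsubsection*{Quotients of Constant Sheaves}

Fix an abelian group $R$ and a subgroup $R_x\subseteq R$ for every vertex or edge $x$. These generate a subsheaf $\calG$ of $R_X$. A $0$-cochain $f$ of $R_X/\calG$ picks a coset $f(v)$ of $R_v$ for every vertex $v$. An edge $e=\{u,v\}$ accepts $f$ if some point of $f(u)$ differs from some point of $f(v)$ by an element of $R_e$. Coboundary expansion means that when most edges accept, most of the cosets have a point in common.

A family of subgroups is \emph{linearly disjoint} if its sum is direct. Put
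\[
t=\max_{v\in e}\frac{w(e)}{w(v)},\qquad s=\max_e w(e).
\]
For a $D$-regular graph with uniform weights, $t=\frac2D$. The main theorem of \cite{FK} (Theorem~6.1 there) assumes that the $R_x$ are linearly disjoint along every cycle of length $\le\lceil\frac23n\rceil$ and every path of length $\le2$, and that $R_u\cap R_v=0$ for $u\ne v$. It concludes that
\begin{equation}\label{EQ:old}
\cb_0(X,w,R_X/\calG)\ge\frac{2-4\lambda_2-4\lambda-5t-2s}{5-2\lambda_2}.
\end{equation}
A variant for $(r+1)$-partite graphs has $\frac{2r}{5r+2}$ in place of the limiting value $\frac25$. We know of no later improvement of either result.

Three questions are left open in \cite[\S8]{FK}. Does the expansion tend to $1$ as $\lambda\to0$ (Question~8.1)? Is it enough that every $o(n)$, or even every $O(1)$, of the $R_x$ be linearly disjoint, at least when the edge groups $R_e$ vanish (Question~8.2)? Is there a version in higher dimensions (Question~8.4)?

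\subsubsection*{The Main Result}

We compare $R_X/\calG$ directly with a constant sheaf. Theorem~\ref{TH:main} states that if the $R_x$ are linearly disjoint along all paths and cycles of length $\le4k$, or if every $4k+1$ of them are linearly disjoint, then
\begin{equation}\label{EQ:new}
\cb_0(X,w,R_X/\calG)\ \ge\ \cb_0(X,w,\Z_X)-t\,n^{1/k}\ \ge\ 1-\lambda_2-t\,n^{1/k}.
\end{equation}
When the edge groups vanish, $2k+1$ may replace $4k+1$. Negative eigenvalues play no role, so partite graphs need no separate treatment. Here are some special cases.
\begin{itemize}
\item If all the $R_x$ are linearly disjoint, then $\cb_0\ge1-\lambda_2-t$.
\item Under the hypotheses of \eqref{EQ:old}, a variant of \eqref{EQ:new} gives $\cb_0\ge1-\lambda_2-(2+o(1))t$ as $n\to\infty$.
\item If every $4\lceil\log_2n\rceil+1$ of the $R_x$ are linearly disjoint, then $\cb_0\ge1-\lambda_2-2t$.
\end{itemize}
Questions 8.1 and 8.2 of \cite{FK} do not assume that $t$ is small, so we also prove a bound that does not need this (Theorem~\ref{TH:spectral}):
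\begin{equation}\label{EQ:new2}
\cb_0(X,w,R_X/\calG)\ge\min\{1,2-t\}-7\lambda\, n^{1/k}.
\end{equation}
Thus Question~8.1 has a positive answer whenever $t\le1$. This covers every graph with minimum degree $\ge2$ and equal edge weights.

\subsubsection*{What Cannot Be Improved}

The bound $1-\lambda_2-t$ is attained on every complete graph. The term $2-t$ in \eqref{EQ:new2} is also needed, so Question~8.1 has a negative answer for each fixed $t\in(1,2]$.

On Ramanujan graphs of fixed degree, $c\log n$-wise disjointness with a small $c>0$ allows $\cb_0=0$, even when all the edge groups vanish. The answer to both parts of Question~8.2 is therefore $\Theta(\log n)$. For nonzero edge groups, the lower bound is \cite[Example~8.3]{FK}. That example is described there as excluding $O(\log n)$, but it excludes only small multiples of $\log n$.

Finally, under $(4k+1)$-wise disjointness the factor $n^{1/k}$ is optimal up to a constant for $k=2,3,5$. It is optimal for every $k$ if Erd\H{o}s' girth conjecture holds.

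\subsubsection*{Higher Dimensions and Spherical Buildings}

Theorem~\ref{TH:high} shows that if all constant sheaves on a sufficiently thick complex have coboundary expansion $\ge\veps$ in dimension $i$, then all quotients by linearly disjoint families have coboundary expansion $\Omega_i(\veps^3)$ in dimension $i$. Unlike our results for graphs, this theorem is not claimed to be sharp.

For $q$-thick spherical buildings of a fixed type, with panels of size $q^{O(1)}$, we get expansion $1-O(q^{-1/2})$ in dimension $0$ from $O(1)$-wise disjointness. In particular, the $R_v$ can be lines in a vector space whose dimension does not grow with $q$, whereas \cite{FK} needs dimension linear in $n$. Full disjointness gives expansion in all dimensions.

\subsubsection*{About The Proof}

Two ideas are taken from \cite[\S6]{FK}. The first is that the cosets along a short accepting cycle have a common point. The second is to arrange unions of such cycles in a rooted tree. In \cite{FK} one such tree is built for the whole graph, which is why cycles of linear length appear.

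We color each accepting edge by the common point of its cosets, and build the tree only inside a ball whose weight grows slowly. We then remove the inner part of the ball and repeat. Choosing balls in this way is a classical device from the study of network synchronizers and graph spanners \cite{Aw,PS}. The outcome is a partition of the vertices into sets on which $f$ comes from a single element of $R$, with few accepting edges between different sets. The Cheeger inequality for a constant sheaf then finishes the proof.

\subsubsection*{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:colored} proves a decomposition theorem for edge-colored graphs, from which Section~\ref{sec:main} derives the main results. Their sharpness is the subject of Section~\ref{sec:sharp}. Higher dimensions are treated in Section~\ref{sec:high} and buildings in Section~\ref{sec:buildings}. Section~\ref{sec:questions} lists what remains open.

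\section{Preliminaries}\label{sec:prelim}

\subsection{Weights}

We follow the conventions of \cite{FK}. Complexes are finite and contain the empty face, and $X(i)$ is the set of $i$-dimensional faces of $X$. A \emph{weighted $d$-complex} $(X,w)$ is a pure $d$-dimensional simplicial complex with a strictly positive probability measure $w$ on $X(d)$. The measure is extended to all faces by $w(x)=\binom{d+1}{|x|}^{-1}\sum_{x\subseteq y\in X(d)}w(y)$. Then $w(X(i))=1$ for all $i$, and
\begin{equation}\label{EQ:weights}
\sum_{\sigma\subset y\in X(i+1)}w(y)=(i+2)\,w(\sigma)\qquad(\sigma\in X(i),\ i<d).
\end{equation}
A \emph{weighted graph} is a weighted $1$-complex. The $1$-skeleton of a weighted $d$-complex ($d\ge1$) is a weighted graph. We write $uv$ for the edge $\{u,v\}$. Paths and cycles have no repeated vertices.

\subsection{Sheaves and Coboundary Expansion}

Throughout, $R$ is an abelian group and $\{R_x\}_{x\in X}$ are subgroups with $R_\emptyset=0$. Put $\calG(y)=\sum_{x\subseteq y}R_x$. The sheaf $\calF=R_X/\calG$ consists of the groups $\calF(y)=R/\calG(y)$ and the projections $\calF(x)\to\calF(y)$ for $x\subseteq y$. When all the $R_x$ vanish, it is the constant sheaf $R_X$.

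Let $C^i(X,\calF)=\prod_{x\in X(i)}\calF(x)$. After ordering the vertices, $d_i:C^i\to C^{i+1}$ is given by the usual alternating sum, with every term projected to the relevant group. Put $B^i=\operatorname{im}d_{i-1}$, $\|f\|=w(\supp f)$ and $\dist(f,g)=\|f-g\|$. By \eqref{EQ:weights}, $\|d_if\|\le(i+2)\|f\|$. The number $\cb_i(X,w,\calF)$ is the supremum of those $\veps\ge0$ for which
\[
\|d_if\|\ge\veps\dist(f,B^i)\qquad\text{for all }f\in C^i(X,\calF).
\]

Let $f\in C^0(X,\calF)$. We call an edge $e=uv$ \emph{satisfied} if $d_0f(e)=0$. Equivalently, there are $a\in f(u)$ and $b\in f(v)$ with $b-a\in R_e$. For $g\in R$ put $V_g=\{v\in X(0): g\in f(v)\}$. Then
\begin{equation}\label{EQ:dist}
\dist(f,B^0)=1-\max_{g\in R}w(V_g).
\end{equation}

\subsection{Expansion of Weighted Graphs}

The adjacency operator of a weighted graph is $(\mathcal A\phi)(v)=\sum_{uv\in X(1)}\frac{w(uv)}{2w(v)}\phi(u)$. On the functions with $\sum_v w(v)\phi(v)=0$, let $\lambda_2$ be its largest eigenvalue and $\lambda$ its spectral radius.

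For a partition $\calP$ of $X(0)$, let $\partial\calP$ be the set of edges joining different parts. Giving each part its own integer shows that
\begin{equation}\label{EQ:partition}
w(\partial\calP)\ge\cb_0(X,w,\Z_X)\cdot\Big(1-\max_{P\in\calP}w(P)\Big).
\end{equation}
We use the following facts, which are Corollary~5.3, Theorem~2.6 and Theorem~3.2(i) of \cite{FK}. Here $A,B\subseteq X(0)$, and $E(A,A^c)$ is the set of edges leaving $A$.
\begin{gather}
\cb_0(X,w,\Z_X)\ge1-\lambda_2,\label{EQ:const}\\
w(E(A,A^c))\ge2(1-\lambda_2)\,w(A)\,w(A^c),\label{EQ:cheeger}\\
\Big|\tfrac12\sum_{u\in A,\ v\in B,\ uv\in X(1)}w(uv)-w(A)w(B)\Big|\le\lambda\sqrt{w(A)w(B)}.\label{EQ:mixing}
\end{gather}

\section{Graphs whose Short Cycles are Monochromatic}\label{sec:colored}

In this section $H$ is a finite simple graph with arbitrarily colored edges, and $T$ is a set of vertices. A set of edges $L$ is \emph{separating} for $(H,T)$ if:
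\begin{enumerate}[label=(s\arabic*)]
\item every edge meeting $T$ is in $L$;
\item any two edges outside $L$ that share a vertex have the same color;
\item every edge outside $L$ lies on a monochromatic cycle of $H$.
\end{enumerate}
We call $H$ \emph{closed} if $uz$ is an edge whenever $uv$ and $vz$ are distinct edges of the same color. This property passes to induced subgraphs.

\begin{thm}\label{TH:decomp}
Suppose that $H$ has at most $n$ vertices, and let $w$ be a positive function on $S=V(H)-T$. Let $k\ge1$ be an integer. Let $\delta=2$, or let $\delta=1$ if $H$ is closed. Assume that every cycle of length $\le2\delta k$ is monochromatic, and that no path of length $\le2\delta k$ joins two distinct vertices of $T$. Then there are a separating set $L$ for $(H,T)$ and a map $\tau:L\to S$ such that $\tau(e)\in e$ for all $e\in L$ and
\[
\sum_{e\in L}w(\tau(e))\le n^{1/k}\,w(S).
\]
\end{thm}

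We begin with the case of a single ball. The rooted decomposition used here is that of Steps 4--5 in the proof of \cite[Lemma~6.10]{FK}.

\begin{lem}\label{LM:blocks}
Let $G$ be a connected edge-colored graph with a spanning tree whose fundamental cycles are all monochromatic. Let $\rho$ be any vertex. Then $(G,\{\rho\})$ has a separating set $L$ that contains all bridges and admits an injection $\tau:L\to V(G)-\{\rho\}$ with $\tau(e)\in e$.
\end{lem}

\begin{proof}
The edge set of a cycle $C$ is a sum, over $\F_2$, of fundamental cycles. The summands of a given color add up to the set of edges of $C$ having that color. This set therefore has even degree at every vertex, so it is empty or all of $C$. Thus every cycle is monochromatic. Any two edges of a block (a bridge or a maximal $2$-connected subgraph) lie on a common cycle, so every block is monochromatic.

Root the block-cut tree of $G$ at $\rho$. Each block $Y$ has a unique vertex $p_Y$ nearest to $\rho$, and the sets $V(Y)-\{p_Y\}$ partition $V(G)-\{\rho\}$. Let $L$ consist, for every $Y$, of the edges of $Y$ containing $p_Y$, and let $\tau$ send each such edge to its other end. The vertex $\tau(e)$ determines $Y$ and hence $e$, so $\tau$ is injective.

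The set $L$ contains all bridges and all edges at $\rho$, which gives (s3) and (s1). If $v\ne\rho$, then all edges at $v$ outside $L$ belong to the unique block $Y$ with $v\in V(Y)-\{p_Y\}$. This gives (s2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:decomp}]
We use induction on $|S|$. If $S=\emptyset$, then $H$ has no edges. Suppose $S\ne\emptyset$, and extend $w$ by $0$ to $T$.

\Step{1}
Let $v_0$ be a vertex of largest weight, and let $B_j$ be the set of vertices at distance $\le j$ from $v_0$. Since $w(B_{\delta k})\le n\,w(B_0)$, there is $r\in\{\delta,2\delta,\dots,k\delta\}$ with
\begin{equation}\label{EQ:growth}
w(B_r)\le n^{1/k}\,w(B_{r-\delta}).
\end{equation}
Let $G$ be the graph on $B_r$ formed by all edges of $H$ that meet $B_{r-1}$. Fix a breadth-first spanning tree of $G$ rooted at $v_0$. Its fundamental cycles have length $\le2r$, so they are monochromatic.

Any two vertices of $B_r$ are at distance $\le2r$, so $B_r$ contains at most one vertex of $T$. Let $\rho$ be that vertex if it exists, and let $\rho=v_0$ otherwise. Lemma~\ref{LM:blocks} gives a separating set $L_1$ for $(G,\{\rho\})$ and an injection $\tau_1:L_1\to B_r-\{\rho\}\subseteq S$. By \eqref{EQ:growth},
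\begin{equation}\label{EQ:cost}
\sum_{e\in L_1}w(\tau_1(e))\le n^{1/k}\,w(B_{r-\delta}).
\end{equation}

\Step{2}
We claim that every edge of $H$ that meets $B_{r-\delta}$ and is not in $L_1$ has both ends in $B_{r-1}$. This is clear if $\delta=2$.

Let $\delta=1$. Since $L_1$ contains the bridges of $G$, it suffices to show that each $z\in B_r-B_{r-1}$ has degree $1$ in $G$. Let $u$ be the parent of $z$ in the tree, and suppose that $z$ has another neighbor $u'$ in $G$. Both $u$ and $u'$ have depth $r-1$. Hence $r\ge2$, and the fundamental cycle of $zu'$ passes through $z$, $u$ and the parent $p$ of $u$. So $zu$ and $up$ have the same color. As $H$ is closed, $zp$ is an edge. But $p\in B_{r-2}$, which contradicts $z\notin B_{r-1}$.

\Step{3}
Form $H'$ from $H$ by deleting the edges in $L_1$ and the vertices in $B_{r-\delta}$. The assumptions on cycles and paths pass to $H'$. If $\delta=1$, then every edge of $L_1$ meets $B_{r-\delta}$, so $H'$ is an induced subgraph and is closed. Since $v_0$ was deleted, induction gives a separating set $L_2$ for $(H',T\cap V(H'))$ and a map $\tau_2$ with
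\[
\sum_{e\in L_2}w(\tau_2(e))\le n^{1/k}\,w(S-B_{r-\delta}).
\]
Let $L=L_1\sqcup L_2$, and let $\tau$ combine $\tau_1$ and $\tau_2$. Adding \eqref{EQ:cost} gives the required inequality.

We check (s1) and (s2) at each vertex $v$. If $v\in B_{r-1}$, then all edges at $v$ belong to $G$, and $v=\rho$ in case $v\in T$. So the properties of $L_1$ apply. If $v\notin B_{r-1}$, then by Step~2 all edges at $v$ outside $L_1$ belong to $H'$. So the properties of $L_2$ apply. Finally, an edge outside $L$ belongs to $G$ or to $H'$, which gives (s3).
\end{proof}

\section{Coboundary Expansion of Quotients of Constant Sheaves on Graphs}\label{sec:main}

Let $(X,w)$ be a weighted graph on $n$ vertices, and let $k\ge2$ be an integer. Consider the following conditions, where ``every $m$'' means every subfamily with at most $m$ members.
\begin{enumerate}[label=(\Alph*)]
\item If $Y\subseteq X$ is a cycle of length $\le4k$ or a path of length $\le2$, then the groups $R_y$, for $y$ a vertex or an edge of $Y$, are linearly disjoint.
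\item Every $4k$ of the $R_x$ are linearly disjoint.
\item All the edge groups or all the vertex groups vanish, and every $2k$ of the $R_x$ are linearly disjoint.
\end{enumerate}
The \emph{strong form} of (A) includes all paths of length $\le4k$. The strong forms of (B) and (C) have $4k+1$ and $2k+1$ in place of $4k$ and $2k$.

\begin{thm}\label{TH:main}
Suppose that one of (A), (B), (C) holds. Put $\kappa=n^{1/k}$ if it holds in the strong form, and $\kappa=1+n^{1/k}$ otherwise. Then
\[
\cb_0(X,w,R_X/\calG)\ \ge\ \cb_0(X,w,\Z_X)-\kappa t\ \ge\ 1-\lambda_2-\kappa t.
\]
\end{thm}

\begin{thm}\label{TH:spectral}
Under the same assumptions, $\cb_0(X,w,R_X/\calG)\ge\min\{1,2-t\}-7\kappa\lambda$.
\end{thm}

If all the $R_x$ are linearly disjoint, then letting $k\to\infty$ gives both theorems with $\kappa=1$. For $n\ge12$, the hypotheses of \eqref{EQ:old} imply (A) with $k=\lfloor n/6\rfloor$, and then $\kappa=2+O(\frac{\log n}{n})$.

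\begin{example}\label{EX:regular}
Let $X$ be $D$-regular with uniform weights, and let $\eta>0$. If the strong form of one of the conditions holds with $k\ge(1+\eta)\log_Dn$, then
\[
\cb_0(X,w,R_X/\calG)\ge1-\lambda_2-2D^{-\eta/(1+\eta)}.
\]
On a Ramanujan graph, bipartite or not, taking $\eta=1$ gives $\cb_0\ge1-4/\sqrt D$.
\end{example}

Both theorems follow from the next lemma.

\begin{lem}\label{LM:key}
Under the assumptions of Theorem~\ref{TH:main}, let $f\in C^0(X,R_X/\calG)$ and $\alpha=\dist(f,B^0)$. Then $X(0)$ has a partition $\calP$, with a heaviest part $T$ of weight $1-\alpha$, such that:
\begin{enumerate}[label=(\roman*)]
\item every vertex outside $T$ is joined to $T$ by at most one satisfied edge;
\item the set $L^*$ of satisfied edges in $\partial\calP$ admits a map $\tau$ with $\tau(e)\in e$ and $\sum_{e\in L^*}w(\tau(e))\le\kappa\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
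\Step{1}
Choose $g_0\in R$ maximizing $w(V_{g_0})$. Put $T=V_{g_0}$ and $S=X(0)-T$. By \eqref{EQ:dist}, $w(S)=\alpha$.

Define a graph $H$ on $X(0)$ as follows. Take the satisfied edges of $X$. In cases (B) and (C), add all pairs $uv$ with $f(u)\cap f(v)\ne\emptyset$, and set $R_{uv}=0$ if $uv\notin X$. Then delete all edges with both ends in $T$.

If $uv$ is an edge of $H$, then $R_u\cap R_v=0$, so $f(u)\cap f(v)$ has at most one element. Color $uv$ by this element if it exists. Otherwise give $uv$ a private color, used on no other edge.

\Step{2}
Let $Y$ be a cycle in $H$, or a path in $H$ between distinct vertices of $T$. Suppose that the groups of its vertices and edges are linearly disjoint. We claim that $Y$ is a monochromatic cycle (compare \cite[Lemmas 6.5 and 6.9]{FK}).

Let $v_0,\dots,v_\ell$ be the vertices of $Y$ in order, with $v_\ell=v_0$ for a cycle, and let $e_j=v_{j-1}v_j$. Choose $a_j\in f(v_{j-1})$ and $b_j\in f(v_j)$ with $b_j-a_j\in R_{e_j}$. Consider the sequence
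\[
a_1,b_1,\dots,a_\ell,b_\ell,a_1\quad\text{for a cycle},\qquad
g_0,a_1,b_1,\dots,a_\ell,b_\ell,g_0\quad\text{for a path}.
\]
Its consecutive differences sum to $0$. They lie in the groups $R_y$, one for each vertex and each edge $y$ of $Y$. So they all vanish, and the sequence is constant. For a cycle, this means that all edges have color $a_1$. For a path, it means that all $v_j$ lie in $T$, which is impossible because $H$ has no edges inside $T$.

\Step{3}
Put $\delta=2$ in case (A), and $\delta=1$ in cases (B) and (C). A cycle of length $\ell$ has $\ell$ vertices and $\ell$ edges, and a path of length $\ell$ has one more vertex. So Step~2 yields the following in every case.
\begin{itemize}
\item All cycles of $H$ of length $\le2\delta k$ are monochromatic.
\item No path of length $2$ in $H$ joins two vertices of $T$. This proves (i).
\item Under the strong form, no path of length $\le2\delta k$ joins distinct vertices of $T$.
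\end{itemize}
In cases (B) and (C), the graph $H$ is closed. Indeed, if distinct edges $uv$ and $vz$ share a color, then this color is an element of $f(u)\cap f(z)$, and $u,z$ are not both in $T$.

Under the strong form, apply Theorem~\ref{TH:decomp} to $(H,T)$. Otherwise, apply it to $(H-T,\emptyset)$, and add to the resulting set all edges of $H$ between $S$ and $T$. Send each added edge to its end in $S$; by (i), this adds at most $w(S)$ to the sum. In both cases we obtain a separating set $L$ for $(H,T)$ and a map $\tau$ with $\sum_{e\in L}w(\tau(e))\le\kappa\alpha$.

\Step{4}
By (s1), the vertices of $T$ are isolated in $H-L$. Let $\calP$ consist of $T$ and the vertex sets of the components of $H-L$ inside $S$. Every satisfied edge in $\partial\calP$ lies in $L$, which proves (ii).

It remains to see that $T$ is a heaviest part. A component with an edge is monochromatic by (s2), and its color is not private by (s3). So its vertices lie in some $V_g$. The same is true of a single vertex. Hence every part has weight at most $w(V_{g_0})$.
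\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
Use the notation of Lemma~\ref{LM:key}. We have $w(e)\le t\,w(\tau(e))$ for $e\in L^*$, so $w(L^*)\le\kappa t\alpha$. By \eqref{EQ:partition},
\[
\|d_0f\|\ge w(\partial\calP)-w(L^*)\ge\big(\cb_0(X,w,\Z_X)-\kappa t\big)\alpha .
\]
The second inequality of the theorem is \eqref{EQ:const}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:spectral}]
We may assume that $\alpha>0$ and, since $\kappa\ge1$, that $\lambda\le\frac17$. Taking $A=B=\{u\}$ in \eqref{EQ:mixing} shows that $w(u)\le\lambda$ for every vertex $u$.

Let $N_u$ be the set of $v$ with $uv\in L^*$ and $\tau(uv)=v$. Then $\sum_uw(N_u)\le\kappa\alpha$. Apply \eqref{EQ:mixing} to $\{u\}$ and $N_u$, sum over $u$, and use the Cauchy--Schwarz inequality. This gives
\[
\tfrac12w(L^*)\le\sum_uw(u)w(N_u)+\lambda\sum_u\sqrt{w(u)w(N_u)}\le\lambda\kappa\alpha+\lambda\sqrt{\kappa\alpha}.
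\]
Consequently,
\[
\frac{\|d_0f\|}{\alpha}\ge\frac{w(\partial\calP)}{\alpha}-2\lambda\kappa-2\lambda\sqrt{\kappa/\alpha}.
\]
If $\alpha\ge\frac14$, then by \eqref{EQ:partition} and \eqref{EQ:const} the right side is at least $1-\lambda-2\lambda\kappa-4\lambda\sqrt\kappa\ge1-7\kappa\lambda$.

If $16\lambda^2\kappa\le\alpha<\frac14$, then by \eqref{EQ:cheeger} with $A=T$ it is at least $\frac32(1-\lambda)-2\lambda\kappa-\frac12\ge1-7\kappa\lambda$.

If $\alpha<16\lambda^2\kappa$, we count only the edges leaving $T$. By Lemma~\ref{LM:key}(i), the satisfied ones weigh at most $t\alpha$. So \eqref{EQ:cheeger} gives
\[
\frac{\|d_0f\|}{\alpha}\ge2(1-\lambda)(1-\alpha)-t\ge2-t-2\lambda-32\lambda^2\kappa\ge2-t-7\kappa\lambda.\qedhere
\]
\end{proof}

\section{Sharpness}\label{sec:sharp}

In this section $\F$ is any field, and $\epsilon_x$ denotes a standard basis vector. In the first two examples, all the $R_x$ are linearly disjoint.

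\begin{example}
Let $X$ be a connected $D$-regular graph with uniform weights, and let $R=\F^{X(0)}$. Put $R_{uv}=\F(\epsilon_u-\epsilon_v)$ for the edges of a spanning tree, and $R_x=0$ for all other $x$. The cochain $f(v)=\epsilon_v$ has $\dist(f,B^0)=1-\frac1n$ and $\|d_0f\|\le1-\frac{2(n-1)}{Dn}$. Hence
\[
1-\lambda_2-t\ \le\ \cb_0(X,w,R_X/\calG)\ \le\ 1+\tfrac1{n-1}-t.
\]
For the complete graph, $\lambda_2=-\frac1{n-1}$, and the two bounds coincide.
\end{example}

\begin{example}
Fix $t_0\in(1,2]$ and $N\ge3$. To a complete graph on $N$ vertices with equal edge weights, attach a vertex $v$ of small weight $\eta$ by edges $e$ and $e'$ of weights $t_0\eta$ and $(2-t_0)\eta$. Omit $e'$ if $t_0=2$. Then $t=t_0$. As $\eta\to0$, the matrix of $\mathcal A$ tends to a block triangular matrix with eigenvalues $1$, $-\frac1{N-1}$ and $0$. So $\lambda$ can be made arbitrarily small.

Let $R_e$ be a line in $R=\F^2$, and let all other $R_x$ vanish. Let $f$ be supported on $v$, with $f(v)\in R_e-\{0\}$. Then $\dist(f,B^0)=\eta$ and $\|d_0f\|=(2-t)\eta$. Thus $\cb_0\le2-t$, as in Theorem~\ref{TH:spectral}.
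\end{example}

We turn to the amount of disjointness. Girth was already used for this purpose in \cite[Example~8.3]{FK}, with vanishing vertex groups.

\begin{prp}\label{PR:girth}
Let $Y$ be a spanning subgraph of $X$ with girth $\ge\gamma$ and no isolated vertices. For each of the following two properties, there are groups $R$ and $\{R_x\}$ having that property, and a cochain $f$ such that all edges of $Y$ are satisfied and $|V_g|\le2$ for all $g\in R$.
\begin{enumerate}[label=(\roman*)]
\item All edge groups vanish, and every $\gamma-1$ of the $R_x$ are linearly disjoint.
\item Every $2\gamma-1$ of the $R_x$ are linearly disjoint.
\end{enumerate}
In particular, if $Y=X$, then $\cb_0(X,w,R_X/\calG)=0$ provided $n\ge3$.
\end{prp}

\begin{proof}
(i) Let $R=\F^{Y(1)}$. Among the vectors supported on the edges at $v$, let $R_v$ consist of those with coordinate sum $0$, and $f(v)$ of those with coordinate sum $1$. An edge $e=uv$ of $Y$ is satisfied because $\epsilon_e\in f(u)\cap f(v)$. If $g\in f(v)$, then $g\ne0$ and $v$ lies on every edge in the support of $g$. So $|V_g|\le2$.

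Suppose that $\sum_{v\in A}r_v=0$, where $A\ne\emptyset$ and $0\ne r_v\in R_v$. Each $r_v$ has at least two nonzero coordinates, and a coordinate $uv$ can be cancelled only by $r_u$. Thus $A$ spans a subgraph of $Y$ with minimum degree $\ge2$, which forces $|A|\ge\gamma$.

(ii) Apply the same construction to the subdivision of $Y$, which has vertex set $Y(0)\cup Y(1)$ and girth $\ge2\gamma$. This defines $R_x$ for $x\in Y(0)\cup Y(1)$ and $f(v)$ for $v\in Y(0)$. Put $R_e=0$ for the other edges. For $e=uv\in Y(1)$, the vectors $\epsilon_{\{u,e\}}\in f(u)$ and $\epsilon_{\{v,e\}}\in f(v)$ differ by an element of $R_e$. So $e$ is satisfied.
\end{proof}

\begin{example}
For every prime $p\equiv1\pmod 4$ there are arbitrarily large $(p+1)$-regular graphs with $\lambda\le\frac{2\sqrt p}{p+1}$ and girth $\ge\frac23\log_pn$ \cite{LPS}. By Proposition~\ref{PR:girth}(i), they carry quotient sheaves with vanishing edge groups and $\cb_0=0$ in which every $\lceil\frac23\log_pn\rceil-1$ of the $R_x$ are linearly disjoint. Together with Example~\ref{EX:regular}, this shows that the threshold for expanders of large degree $D$ has order $\log_Dn$.
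\end{example}

\begin{example}
Let $X$ be the complete graph on $n\ge3$ vertices with uniform weights. Let $Y$ be as in Proposition~\ref{PR:girth}, with $M$ edges and $\gamma=2k+2$. Parts (i) and (ii) give sheaves satisfying the strong forms of (C) and (B), respectively. For both,
\[
\cb_0(X,w,\Z_X)-\cb_0(X,w,R_X/\calG)\ge\frac n{n-1}-\frac{n}{n-2}\Big(1-\frac{2M}{n(n-1)}\Big)\ge t\Big(\frac Mn-\frac12\Big).
\]
Erd\H{o}s' girth conjecture \cite{Er} asserts that $M=\Omega(n^{1+1/k})$ is possible, and this is known for $k=2,3,5$ (see \cite{We}). For these $k$, the factor $\kappa$ in cases (B) and (C) of Theorem~\ref{TH:main} is optimal up to a constant. For any other $k$, improving it to $o(n^{1/k})$ would refute the conjecture.
\end{example}

\section{Coboundary Expansion in Higher Dimensions}\label{sec:high}

Question~8.4 of \cite{FK} asks whether spectral expansion of all links makes $R_X/\calG$ expand in every dimension. Constant sheaves are the special case $R_x=0$, and there are Ramanujan complexes with $\mathrm H^1(X,\F_2)\ne0$ \cite{KKL}. So we must assume that constant sheaves expand. On thick complexes, no further assumption is needed.

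Let $(X,w)$ be a weighted $d$-complex and let $0\le i<d$. Let $t_i$ be the maximum of $w(y)/w(\sigma)$ over all $\sigma\in X(i)$ and $\sigma\subset y\in X(i+1)$. Let $\Delta\ge2$ bound the number of $(i+1)$-faces containing any one vertex.

\begin{thm}\label{TH:high}
For every $i\ge0$ there is $c_i>0$ with the following property. Suppose that $\veps\in(0,1]$, that $\cb_i(X,w,A_X)\ge\veps$ for every abelian group $A$, and that $t_i\log\Delta\le c_i\veps$. If all the $R_x$ are linearly disjoint, then
\[
\cb_i(X,w,R_X/\calG)\ge c_i\veps^3.
\]
\end{thm}

The idea is to divide the $R_x$ into boundedly many classes, each too sparse to affect the expansion. Put $N=\lceil2^{i+3}(i+2)/\veps\rceil$. Given a map $\chi:X-\{\emptyset\}\to\{1,\dots,N\}$ and $\sigma\in X(i)$, let $M_j(\sigma)$ be the set of $(i+1)$-faces $y\supset\sigma$ that contain a face $x\not\subseteq\sigma$ with $\chi(x)=j$.

\begin{lem}\label{LM:LLL}
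If $c_i$ is small enough, then there is $\chi$ such that $w(M_j(\sigma))\le\frac\veps2w(\sigma)$ for all $\sigma$ and $j$.
\end{lem}

\begin{proof}
Choose the values of $\chi$ independently and uniformly. The event $y\in M_j(\sigma)$ depends on the $2^{i+1}$ faces $x$ with $x-\sigma=y-\sigma$. For fixed $\sigma$ and $j$, these events are therefore independent, each of probability $\le2^{i+1}/N$. So $w(M_j(\sigma))/(t_iw(\sigma))$ is a sum of independent $[0,1]$-valued variables. By \eqref{EQ:weights}, its mean is at most $\mu=\veps/(4t_i)$. By Chernoff's bound, it exceeds $2\mu$ with probability at most $e^{-\mu/3}\le\Delta^{-1/(12c_i)}$.

The bad events for $(\sigma,j)$ and $(\sigma',j')$ involve a common value of $\chi$ only if some $(i+1)$-faces $y\supset\sigma$ and $y'\supset\sigma'$ meet. Given $(\sigma,j)$, this leaves at most $N(i+2)^2\Delta^2$ pairs $(\sigma',j')$, including $(\sigma,j)$ itself.

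By \eqref{EQ:weights}, $t_i\ge1/\Delta$. If $c_i\le\log2$, then also $t_i\le\veps$, and so $N\le2^{i+4}(i+2)\Delta$. Since $\Delta\ge2$, we can choose $c_i$, depending only on $i$, such that
\[
e\cdot2^{i+4}(i+2)^3\Delta^3\cdot\Delta^{-1/(12c_i)}\le1.
\]
The Lov\'asz Local Lemma \cite[Chapter~5]{AS} now gives the required $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:high}]
\Step{1}
Fix $\chi$ as in Lemma~\ref{LM:LLL}. Put $R^j=\bigoplus_{\chi(x)=j}R_x$, and let $\calF^j$ be the quotient of $R^j_X$ by the subsheaf generated by these $R_x$. We claim that $\cb_i(X,w,\calF^j)\ge\veps/2$.

Let $f\in C^i(X,\calF^j)$. After subtracting a coboundary, we may assume that $\|f\|=\dist(f,B^i)$. Lift each $f(\sigma)$ to the element $\tilde f(\sigma)\in R^j$ whose components in the groups $R_x$ with $x\subseteq\sigma$ vanish. Then $\supp\tilde f=\supp f$. The projection $R^j_X\to\calF^j$ preserves coboundaries and does not enlarge supports. So $\dist(\tilde f,B^i(X,R^j_X))\ge\|f\|$, and hence $\|d_i\tilde f\|\ge\veps\|f\|$.

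Suppose that $d_i\tilde f(y)\ne0$ but $d_if(y)=0$. Then $d_i\tilde f(y)$ has a nonzero component in some $R_x$ with $x\subseteq y$ and $\chi(x)=j$. The same holds for $\tilde f(\sigma)$ for some $i$-face $\sigma\subset y$. This forces $\sigma\in\supp f$ and $x\not\subseteq\sigma$, so $y\in M_j(\sigma)$. Such faces $y$ have total weight at most $\frac\veps2\|f\|$. Therefore $\|d_if\|\ge\frac\veps2\|f\|$.

\Step{2}
Put $R'=\bigoplus_xR_x$ and $\calF'=R'_X/\calG=\bigoplus_j\calF^j$. A cochain $f'=(f^j)_j$ of $\calF'$ has $\|d_if^j\|\le\|d_if'\|$ for all $j$. By Step~1,
\[
\dist(f',B^i)\le\sum_j\dist(f^j,B^i)\le\frac{2N}\veps\|d_if'\|.
\]

\Step{3}
The sheaf $\calF'$ is a subsheaf of $\calF=R_X/\calG$, and the quotient is the constant sheaf $(R/R')_X$. Let $f\in C^i(X,\calF)$. Its image in this quotient equals $d_{i-1}\bar b+\bar u$ for some cochains $\bar b,\bar u$ with $\|\bar u\|\le\|d_if\|/\veps$. Lift these to cochains $b,u$ of $\calF$ with the same supports.

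Then $f'=f-d_{i-1}b-u$ takes values in $\calF'$, and
\[
\|d_if'\|\le\|d_if\|+(i+2)\|u\|\le\frac{i+3}\veps\|d_if\|.
\]
By Step~2,
\[
\dist(f,B^i)\le\|u\|+\dist(f',B^i)\le\Big(\frac1\veps+\frac{2N(i+3)}{\veps^2}\Big)\|d_if\|.
\]
Since $N\le2^{i+4}(i+2)/\veps$, the theorem follows after decreasing $c_i$.
\end{proof}

\section{The Case of Finite Buildings}\label{sec:buildings}

Let $X$ be a finite spherical building of dimension $d\ge1$ that admits a strongly transitive action; see \cite{AB} for the terminology. Let $W$ be its Weyl group and $\ell$ the length of the longest element of $W$. Give all chambers the same weight. Fix $a\ge1$, and suppose that every $(d-1)$-face lies in at least $q\ge3$ and at most $q^a$ chambers.

We use two known results. By \cite[Theorem~7.2]{FK}, the $1$-skeleton of $X$ has $\lambda_2\le\sqrt6/(\sqrt q-(d-1)\sqrt6)$ when $q\ge6d^2$. By a theorem of Kaufman and Mass \cite{KM}, extending \cite{LMM}, there is $\veps_W\in(0,1]$, depending only on $W$, such that $\cb_i(X,w,A_X)\ge\veps_W$ for all abelian groups $A$ and all $0\le i<d$.

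\begin{cor}\label{CR:buildings}
With this notation:
\begin{enumerate}[label=(\roman*)]
\item If one of (A), (B), (C) holds on the $1$-skeleton of $X$ with $k=\lceil2a\ell\rceil$, then $\cb_0(X,w,R_X/\calG)\ge1-O_W(q^{-1/2})$.
\item If all the $R_x$ are linearly disjoint and $q$ is large in terms of $W$ and $a$, then $\cb_i(X,w,R_X/\calG)\ge c_i\veps_W^3$ for all $0\le i<d$.
\end{enumerate}
\end{cor}

\begin{proof}
Counting minimal galleries from a fixed chamber shows that $X$ has at most $|W|q^{a\ell}$ chambers. So the number of faces is $O_W(q^{a\ell})$.

Let $\sigma\in X(i)$ and $y=\sigma\cup\{v\}\in X(i+1)$. For every chamber $c\supseteq y$, the face $c-\{v\}$ lies in at least $q$ chambers, all of which contain $\sigma$. No chamber arises from two different $c$, because a chamber has only one face of each type. Thus $\sigma$ lies in at least $q$ times as many chambers as $y$. It follows that $t_i\le\frac{i+2}{(d-i)q}$.

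In (i) we therefore have $\kappa t=O_W(q^{-1/2})$, and Theorem~\ref{TH:main} applies. In (ii) we have $t_i\log\Delta=O_{W,a}(\frac{\log q}q)$, and Theorem~\ref{TH:high} applies.
\end{proof}

For example, in (i) the edge groups may be $0$ and the $R_v$ may be the lines through distinct points of the moment curve in $\F^{2k}$, where $|\F|\ge n$. The dimension $2k$ does not depend on $q$.

For split buildings of dimension $1$, the required amount of disjointness can be determined exactly.

\begin{cor}
Let $X$ be the building of type $A_2$, $C_2$ or $G_2$ of the split group over $\F_q$, and put $m=3$, $4$ or $6$, respectively. If every $4m$ of the $R_x$ are linearly disjoint, then
\[
\cb_0(X,w,R_X/\calG)\ge1-O(q^{-1/m}).
\]
If $4m$ is replaced by $4m-1$, then $\cb_0$ can be $0$. For sheaves with vanishing edge groups, the same holds with $2m$ and $2m-1$.
\end{cor}

\begin{proof}
The graph $X$ is $(q+1)$-regular of girth $2m$. It has $n=2(1+q+\dots+q^{m-1})$ vertices, and $\lambda_2=O(q^{-1/2})$. Apply Theorem~\ref{TH:main} with $k=m$, and Proposition~\ref{PR:girth} with $Y=X$ and $\gamma=2m$.
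\end{proof}

\section{Further Questions}\label{sec:questions}

In Proposition~\ref{PR:girth}, the dimension of $R_v$ is one less than the degree of $v$. Smaller vertex groups might need less disjointness.

\begin{que}
Suppose that $R$ is a vector space, that the edge groups vanish, and that every $R_v$ is a line. Is $o(\log n)$-wise disjointness enough on good expanders of bounded degree?
\end{que}

Theorem~\ref{TH:high} falls short of the exact analogue of Theorem~\ref{TH:main} in two ways: its hypothesis contains a factor $\log\Delta$, and its conclusion loses a power of $\veps$. We have not been able to remove either defect.

\begin{que}
Suppose that all the $R_x$ are linearly disjoint and that $\cb_i(X,w,A_X)\ge\veps$ for every abelian group $A$. Is $\cb_i(X,w,R_X/\calG)\ge\veps-O_i(t_i)$ also when $i\ge1$?
\end{que}

\end{document}
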